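# Beyond the Erdős–Frankl–Füredi threshold: sharp bounds for cover-free families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Liu, and then Hu and Zhang, recently proved that nontrivial $r$-cover-free families first appear on about $r^2$ points. We locate the next threshold. The largest such family on $Cr^2$ points has $\Theta(r^2)$ members for $1\le C<4$, and $\Theta(r^3)$ members for $4<C<8$. Consequently, $(4+o(1))r^2$ nonadaptive tests are necessary and sufficient to identify up to $r$ defectives among $N$ items whenever $r^2\ll N\le 8r^3$. We also show that the Kautz–Singleton codes of 1964 have asymptotically maximum size for $C$ in $(1,3]$, $(4,6]$ and $(9,10.8]$. Finally, we halve the 1982 D'yachkov–Rykov upper bound on the rate of cover-free families.

## 1. Introduction

A family of nonempty subsets of $[n]$ is *$r$-cover-free* if no member is contained in the union of at most $r$ others. Let $f(n,r)$ be the largest size of such a family, and put
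$$t(r,N)=\min\{n:f(n,r)\ge N\}.$$
The least number of nonadaptive group tests that identify every set of at most $r$ defectives among $N$ items lies between $t(r-1,N)$ and $t(r,N)$; see [8, 10].

### Previous results

The standard construction is due to Kautz and Singleton [8]. For a prime $q>sr$, take the graphs of all polynomials of degree at most $s$ over $\mathbb F_q$, restricted to $sr+1$ evaluation points. Two graphs share at most $s$ points, so
$$f\big((sr+1)q,\,r\big)\ge q^{s+1}.\tag{1}$$
By the prime number theorem, for fixed $C>s^2$ and $r\to\infty$,
$$f(\lfloor Cr^2\rfloor,r)\ge(1-o(1))(Cr/s)^{s+1}.\tag{2}$$
The construction thus has thresholds at $n\approx r^2,4r^2,9r^2,\dots$

Erdős, Frankl and Füredi [3] conjectured that the first threshold is the true one: the least $n$ with $f(n,r)>n$ is $(1+o(1))r^2$. Shangguan and Ge [10] proved the lower bound $\frac{15+\sqrt{33}}{24}r^2$. Huang and Liu [6] settled the conjecture with the bound $r^2+r+2$, and Hu and Zhang [5] improved this to $(r+1)^2$.

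Beyond the first threshold, the known bound is $t(r,N)=\Omega(r^2\log N/\log r)$, due to D'yachkov and Rykov [2]; see also [4, 9]. It shows that (1) is optimal up to a constant factor in $n$ when $N\ge r^2$ is polynomial in $r$. For $r^2\ll N\ll r^3$, the best bounds we know of are
$$(1+o(1))r^2\le t(r,N)\le(4+o(1))r^2.$$
To our knowledge, the order of magnitude of $f(\lfloor Cr^2\rfloor,r)$ was not known for any $C>1$.

For the rate $R(r)=\limsup_{n\to\infty}n^{-1}\log_2f(n,r)$, the best asymptotic upper bound has been $(2+o(1))\log_2r/r^2$, from [2].

### New results

**Theorem 1.** As $r\to\infty$,
$$t(r,N)=(1+o(1))\cdot\begin{cases}
r\sqrt N&\text{if } r^2\le N\le 9r^2,\\
4r^2&\text{if } N/r^2\to\infty\text{ and }N\le 8r^3,\\
2rN^{1/3}&\text{if } 8r^3\le N\le 27r^3,\\
3rN^{1/4}&\text{if } 81r^4\le N\le 167r^4.
\end{cases}$$
Moreover, for every fixed integer $s\ge1$, if $N/r^{s+1}\to\infty$ then $t(r,N)\ge(4s-o(1))r^2$.

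The lower bounds come from one general inequality. For $0<C<4s$, define
$$\lambda_1(C)=\min\{1,4-C\},\qquad
\lambda_s(C)=\min_{0<\sigma\le1}\frac{1-C\sigma(1-\sigma)/s}{\sigma^{s+1}}\quad(s\ge2).$$
Each $\lambda_s$ is concave, hence continuous, and $0<1-\frac{C}{4s}\le\lambda_s(C)\le1$.

**Theorem 2.** Fix an integer $s\ge1$ and a real number $1\le C<4s$. As $r\to\infty$,
$$f(\lfloor Cr^2\rfloor,r)\le\frac{1+o(1)}{\lambda_s(C)}\left(\frac{Cr}{s}\right)^{s+1}.$$

**Corollary 3.** Fix $C$, let $n=\lfloor Cr^2\rfloor$, and let $r\to\infty$. Then $f(n,r)$ is as follows.

| Range of $C$ | $f(n,r)$ |
|---|---|
| $1\le C\le3$ | $(1+o(1))(n/r)^2$ |
| $3<C<4$ | $\Theta(r^2)$ |
| $4<C\le6$ | $(1+o(1))(n/(2r))^3$ |
| $6<C<8$ | $\Theta(r^3)$ |
| $9<C\le10.8$ | $(1+o(1))(n/(3r))^4$ |
| $10.8<C<12$ | $\Theta(r^4)$ |

**Theorem 4.** As $r\to\infty$, we have $R(r)\le(1+o(1))\log_2r/r^2$.

### The method

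Consider first a packing: all members have size $kr$, and any two share at most $k$ points. If there are many more than $r^{s+1}$ members, then some $s$ points lie in many more than $r$ members. Johnson's second-moment bound, applied to those members, gives $(kr)^2/n\le k-s+o(1)$. Since $(k-s)/k^2\le 1/(4s)$, this explains the constant $4s$.

A general cover-free family need not resemble a packing. Linear programming duality does not bridge the difference, because the fractional covering number of a member can be much smaller than its covering number.

We use a different duality. Each member $A$ receives a nonnegative weight vector of total mass about $r$. A typical intersection $A\cap B$ splits into small pieces, and the *Euclidean* norms of the weights on these pieces sum to at most $1$ (Sections 2–4). This is weaker than the linear programming constraint, but it still yields a Johnson bound with the same constant $4s$ (Section 5).

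**Notation.** For a vector $\theta$ and a set $P$ of coordinates, write $\|\theta\|_P=(\sum_{x\in P}\theta(x)^2)^{1/2}$. A point or set is *private* if exactly one member of the family contains it.

## 2. A quadratic duality for set cover

**Lemma 5.** Let $(P_i)$ be a finite indexed family of sets with finite union $V$, and give $P_i$ a cost $c_i\ge0$. Let $\tau$ be the least total cost of a subfamily covering $V$. Then there is $\theta\in\mathbb R_{\ge0}^V$ such that
$$\|\theta\|_1\ge\tau\qquad\text{and}\qquad\|\theta\|_{P_i}\le c_i\quad\text{for all }i.$$

The proof rests on inequality (3) below. Its unit-cost case is equivalent to the weighted covering inequality of Hu and Zhang [5], proved using Stehlík's theorem on critical hypergraphs. The averaging and deletion step below also appears in their proof. We need arbitrary costs, and we use a basic solution of a linear program in place of Stehlík's theorem.

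*Proof.* We first claim that if $z_i\ge0$ and $Z_x:=\sum_{i:x\in P_i}z_i>0$ for all $x\in V$, then
$$2\tau\le\sum_i z_ic_i^2+\sum_{x\in V}\frac1{Z_x}.\tag{3}$$
We use induction on $|V|$, the empty case being trivial.

Keeping every $Z_x$ fixed, minimize $\sum_i z_ic_i^2$ over $z\ge0$. This linear program has $|V|$ equality constraints, so we may assume that at most $|V|$ of the $z_i$ are nonzero. Since
$$\sum_i z_i\sum_{x\in P_i}\frac1{Z_x}=|V|,$$
some $i$ satisfies $z_i\sum_{x\in P_i}1/Z_x\ge1$. For this $i$,
$$z_ic_i^2+\sum_{x\in P_i}\frac1{Z_x}\ge z_ic_i^2+\frac1{z_i}\ge2c_i.$$
Put $P_i$ in the cover, and apply the induction hypothesis to the sets $P_j\setminus P_i$ with $j\ne i$. The values $Z_x$ outside $P_i$ are unchanged, so (3) follows.

To prove the lemma, we may assume by a limiting argument that all $c_i>0$. Maximize $2\sum_x\theta(x)$ over $\theta\in\mathbb R^V$ subject to $\|\theta\|_{P_i}^2\le c_i^2$ for all $i$. The feasible set is compact and convex, and $0$ is strictly feasible. At an optimum there are therefore Lagrange multipliers $z_i\ge0$ with
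$$Z_x\theta(x)=1\quad\text{for all }x,\qquad z_ic_i^2=z_i\|\theta\|_{P_i}^2\quad\text{for all }i.$$
Thus $\theta(x)=1/Z_x>0$, and $\sum_i z_ic_i^2=\sum_xZ_x\theta(x)^2=\|\theta\|_1$. Now (3) gives $\tau\le\|\theta\|_1$. ∎

## 3. Making the duality additive

**Lemma 6.** Let $(X_i)$ be finitely many independent random variables, each taking every one of its values with probability at least $\delta>0$. Let $g$ be a function of them with values in $[0,T]$, and let $\eta>0$. There is a set $J$ of at most $T^3\delta^{-T}\eta^{-2}$ indices such that conditioning on any values of at most $T$ variables outside $J$ changes $\mathbb Eg$ by at most $\eta$.

*Proof.* Call a set of at most $T$ indices *influential* if some conditioning on its variables changes $\mathbb Eg$ by more than $\eta$. Take a maximal collection $I_1,\dots,I_k$ of disjoint influential sets, and put $Y_j=\mathbb E[g\mid X_{I_j}]-\mathbb Eg$.

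The $Y_j$ are independent with mean zero, and $\mathbb E[gY_j]=\mathbb EY_j^2\ge\delta^T\eta^2$. Hence
$$0\le\mathbb E\Big(g-\sum_jY_j\Big)^2\le T^2-k\delta^T\eta^2.$$
Take $J=\bigcup_jI_j$. ∎

The next proposition is the main tool. When all cells are singletons, it is a dual form of the Rödl–Pippenger principle that fractional covers with small codegrees can be rounded almost without loss. See Kahn and Kayll [7] for that principle and an extension of it. Our proof does not use these results.

**Proposition 7.** For every integer $T\ge1$ and every $0<\varepsilon<1$, there is $\Delta$ with the following property. Let a finite set $V$ be partitioned into *cells* of size at most $T$. Let $\mathcal H$ be a family of subsets of $V$, each of size at most $T$, that is closed under taking subsets and contains all singletons. For $W\subseteq V$, let $\kappa(W)$ be the least number of members of $\mathcal H$ covering $W$.

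Then there are $\theta\in[0,1]^V$ and a set $\Gamma$ of at most $\Delta|V|$ pairs of points, each pair meeting two different cells, such that:

1. $\|\theta\|_1\ge\kappa(V)-\varepsilon|V|$;
2. $\sum_{\text{cells }K}\|\theta\|_{Q\cap K}\le1$ for every $Q\in\mathcal H$ containing no pair from $\Gamma$.

*Proof.* The function $\kappa$ is monotone and subadditive, and $\kappa(W)\le|W|$. We will price each subset of a cell by the expected cost of adding it to a suitable random set.

**The random set.** Put $m=2T$ and $\delta=\varepsilon/(2^{T+1}m)$. Let $\mathcal P$ be a partition of $V$ refining the cells, and let $0\le p\le1/m$. Define a random set $W$, independently in each cell $K$, by
$$\Pr(W\cap K=P)=\delta+p\,\mathbf 1[P\in\mathcal P]\qquad(\varnothing\ne P\subseteq K).$$
The remaining probability, which is at least $1/4\ge\delta$, goes to the empty set. Then $\phi_{\mathcal P}(p):=\mathbb E\kappa(W)$ is a polynomial in $p$. We claim that
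$$\phi_{\mathcal P}(0)\le\frac{\varepsilon|V|}{2m},\qquad
\phi_{\mathcal P}(1/m)\ge\frac{\kappa(V)}m.\tag{4}$$

The first inequality follows from $\kappa(W)\le|W|$. For the second, give the parts of $\mathcal P$ within each cell distinct uniformly random colours from $[m]$, independently for different cells. Each colour class can be coupled to be a subset of $W$ at $p=1/m$. The $m$ classes cover $V$, so subadditivity gives the claim.

The function $\Phi=\min_{\mathcal P}\phi_{\mathcal P}$ is continuous and piecewise polynomial. By (4) and the mean value theorem on its pieces, there are $p\in(0,1/m)$ and $\mathcal P$ such that
$$\phi_{\mathcal P}(p)=\Phi(p),\qquad
\phi_{\mathcal P}'(p)\ge\kappa(V)-\varepsilon|V|/2.\tag{5}$$
Fix these choices and the corresponding random set $W$.

**The weights.** For a nonempty subset $P$ of a cell $K$, put
$$g_P=\kappa\big((W\setminus K)\cup P\big)-\kappa(W\setminus K)\in[0,T],
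\qquad c(P)=\mathbb Eg_P.$$
For every cell $K$,
$$\phi_{\mathcal P}(p)=\mathbb E\kappa(W\setminus K)+
\sum_{\varnothing\ne P\subseteq K}\big(\delta+p\,\mathbf 1[P\in\mathcal P]\big)c(P).$$
Neither $\mathbb E\kappa(W\setminus K)$ nor the costs in this sum depend on the distribution of $W\cap K$. This has two consequences.

First, differentiating one cell at a time gives $\phi_{\mathcal P}'(p)=\sum_{P\in\mathcal P}c(P)$.

Second, by the minimality in (5), $\mathcal P$ restricts to a partition of $K$ of least total cost. Since $c$ is monotone on subsets of $K$, this is also a cover of $K$ of least total cost.

Applying Lemma 5 in every cell, we obtain $\theta^0\ge0$ such that
$$\|\theta^0\|_1\ge\kappa(V)-\varepsilon|V|/2,\qquad
\|\theta^0\|_P\le c(P)\tag{6}$$
for every nonempty subset $P$ of a cell.

**The exceptional pairs.** For nonempty $P\subseteq K$, the variable $g_P$ is a function of the independent variables $W\cap K'$ with $K'\ne K$. Lemma 6, with $\eta=\varepsilon/(2T)$, gives a set $J(P)$ of cells whose size is bounded in terms of $T$ and $\varepsilon$. For every such $P$, put into $\Gamma$ all pairs with one point in $K$ and the other in a cell of $J(P)$. Then $|\Gamma|\le\Delta|V|$ for a suitable $\Delta=\Delta(T,\varepsilon)$.

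Suppose that $Q\in\mathcal H$ contains no pair from $\Gamma$. Let $K_1,\dots,K_\ell$ be the cells it meets, so $\ell\le T$, and put $P_i=Q\cap K_i$. Then $K_j\notin J(P_i)$ whenever $j\ne i$. Define
$$W_i=\Big(W\setminus\bigcup_{j=1}^{\ell}K_j\Big)\cup P_1\cup\dots\cup P_i\qquad(0\le i\le\ell).$$
The expectation of $\kappa(W_i)-\kappa(W_{i-1})$ equals the expectation of $g_{P_i}$ conditioned on $W\cap K_j=P_j$ for $j<i$ and $W\cap K_j=\varnothing$ for $j>i$. It is therefore at least $c(P_i)-\eta$.

Since $W_\ell=W_0\cup Q$, we have $\kappa(W_\ell)-\kappa(W_0)\le1$. Summing over $i$ gives
$$\sum_i c(P_i)\le1+\varepsilon/2.$$
By (6), the vector $\theta=(1-\varepsilon/2)\theta^0$ satisfies both conclusions. Taking $Q$ to be a singleton shows that its entries are at most $1$. ∎

## 4. From cover-free families to vectors

In Sections 4 and 5, $r\to\infty$. Implicit constants and error terms depend on the fixed parameters, but not on the family.

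**Proposition 8.** Fix $C\ge1$ and $0<\varepsilon<1/10$, and put $\rho=(1-5\varepsilon)r$. Let $\mathcal F$ be an $r$-cover-free family on $n\le Cr^2$ points, with $M\ge r^{3/2}$ members and no private points.

There are a subfamily $\mathcal F'$ of size $(1-o(1))M$ and a graph $G$ on $[n]$ of maximum degree $O(\log^2r)$, and for each $A\in\mathcal F'$ a set $V_A\subseteq A$ and a vector $\theta_A\in[0,1]^n$ supported in $V_A$, with the following properties.

1. We have $\|\theta_A\|_1=\rho$, $|V_A|=O(r)$, and $|V_A\cap V_B|=O(1)$ for $A\ne B$.
2. All but $o(M^2)$ pairs of distinct $A,B\in\mathcal F'$ are *good*. This means that the components $P_1,\dots,P_\ell$ of $G[V_A\cap V_B]$ are cliques, and
$$\sum_i\|\theta_A\|_{P_i}\le1,\qquad\sum_i\|\theta_B\|_{P_i}\le1.$$

*Proof.* For $W\subseteq A$, let $\kappa_A(W)$ be the least number of members of the original family $\mathcal F\setminus\{A\}$ covering $W$. This function is subadditive, and $\kappa_A(A)>r$. Since there are no private points, $\kappa_A(W)\le|W|$.

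Put $L=C/\varepsilon$ and $T=\lceil L/\varepsilon\rceil$. Start with $V_A=A$. We perform four steps, each of which lowers $\kappa_A(V_A)$ by at most $\varepsilon r$ for every surviving member $A$.

**Step 1: sizes.** While some surviving $B$ has $|V_B|>Lr$, discard $B$ and delete the points of $V_B$ from all other sets. The deleted sets are disjoint, so there are at most $n/(Lr)\le\varepsilon r$ rounds.

**Step 2: intersections.** While distinct surviving members satisfy $|V_A\cap V_B|>T$, replace $V_A$ by $V_A\setminus V_B$. This happens at most $Lr/T\le\varepsilon r$ times for each $A$.

**Step 3: degrees.** Let $d(x)$ count the surviving sets $V_A$ containing $x$. For each $A$,
$$\sum_{x\in V_A}d(x)\le Lr+TM\le2TM.$$
Delete from all sets the points with $d(x)>D:=2TM/(\varepsilon r)$. Each set loses at most $\varepsilon r$ points.

Now let $d(x,y)$ count the surviving sets containing both $x$ and $y$. Join distinct $x,y$ in $G$ when
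$$d(x,y)\ge D_0:=\frac{M}{r\log r}.$$
The graph $G$ stays fixed from now on. Counting pairs of sets through $x$ gives
$$\sum_{y\ne x}\binom{d(x,y)}2\le TD^2/2.$$
Since $D_0\to\infty$ and $D/D_0=O(\log r)$, the maximum degree of $G$ is $O(\log^2r)$.

**Step 4: components.** Delete from $V_A$ every component of $G[V_A]$ with more than $T$ points. Each deleted point lies in a connected $(T+1)$-subset of $V_A$. By Step 2, that subset lies in no other $V_B$.

The graph $G$ has at most $n(\log r)^{O(1)}$ connected $(T+1)$-sets. So the total number of deletions, over all members, is at most $r^2(\log r)^{O(1)}=o(Mr)$. Discard the $o(M)$ members that lose more than $\varepsilon r$ points.

Let $\mathcal F'$ consist of the surviving members. Each satisfies $\kappa_A(V_A)\ge(1-4\varepsilon)r$.

For $A\in\mathcal F'$, apply Proposition 7 to $V_A$ with error parameter $\varepsilon/L$. The cells are the components of $G[V_A]$. The family $\mathcal H_A$ consists of the subsets of $V_A$ of size at most $T$ that lie in another member of $\mathcal F$. Its covering number is at least $\kappa_A(V_A)$. We obtain a vector $\theta_A$ of mass at least $\rho$, which we scale down to mass exactly $\rho$, and a set $\Gamma_A$ of $O(r)$ nonedges of $G$.

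Add to $\Gamma_A$ all nonedges of $G$ that lie within a cell. It still has size $O(r)$. Hence at most $|\Gamma_A|D_0=O(M/\log r)$ sets $V_B$ contain a pair from $\Gamma_A$.

For all but $o(M^2)$ pairs $A\ne B$, the set $Q=V_A\cap V_B$ therefore contains no pair from $\Gamma_A\cup\Gamma_B$. In this case the nonempty intersections of $Q$ with the cells of $V_A$ are cliques with no edges between them. They are thus exactly the components of $G[Q]$. The same holds for the cells of $V_B$. Since $Q\in\mathcal H_A\cap\mathcal H_B$, Proposition 7 shows that the pair is good. ∎

## 5. A Johnson bound for the vectors

Fix $s\ge1$ and $1\le C<C'<4s$, and write $\lambda=\lambda_s(C')$. Choose $0<\varepsilon<1/10$ so that
$$\frac{C}{(1-5\varepsilon)^2}<C'.\tag{7}$$
Let $\mathcal F$ satisfy the hypotheses of Proposition 8, and take the objects it provides.

Let $\mathcal I_j$ be the set of ordered $j$-tuples of distinct, pairwise nonadjacent points of $G$. For $A\in\mathcal F'$ and a tuple $S$, put
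$$\theta_A^S=\prod_{x\in S}\theta_A(x),\qquad
h_A(S)=\Big(\sum_{x\in S}\theta_A(x)\Big)^{(s+1)/2}.$$

**Lemma 9.** Every good pair $A,B$ satisfies
$$C'\sum_{S\in\mathcal I_{s+1}}\theta_A^S\theta_B^S
+\lambda\sum_{S\in\mathcal I_s}\theta_A^S\theta_B^S\,h_A(S)h_B(S)
\le\sum_{S\in\mathcal I_s}\theta_A^S\theta_B^S.\tag{8}$$

*Proof.* For the components $P_i$ of $G[V_A\cap V_B]$, put
$$\alpha_i=\|\theta_A\|_{P_i},\qquad
\beta_i=\|\theta_B\|_{P_i},\qquad
b_i=\sum_{x\in P_i}\theta_A(x)\theta_B(x).$$
Then $\sum\alpha_i\le1$, $\sum\beta_i\le1$, and $b_i\le\alpha_i\beta_i$. For a set $I$ of indices, write
$$\alpha(I)=\sum_{i\in I}\alpha_i,\qquad
\beta(I)=\sum_{i\in I}\beta_i,\qquad
b_I=\prod_{i\in I}b_i,$$
and let $e_j=\sum_{|I|=j}b_I$. Since the $P_i$ are cliques with no edges between them,
$$\sum_{S\in\mathcal I_j}\theta_A^S\theta_B^S=j!\,e_j.$$

We claim that
$$(s+1)e_{s+1}\le\frac1{2s}\sum_{|I|=s}b_I
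\Big[\alpha(I)\big(1-\alpha(I)\big)+\beta(I)\big(1-\beta(I)\big)\Big].\tag{9}$$
The bracket is at least
$$\sum_{i\in I,\ j\notin I}(\alpha_i\alpha_j+\beta_i\beta_j)
\ge2\sum_{i\in I,\ j\notin I}\sqrt{b_ib_j}.$$
Grouping terms by $J=I\cup\{j\}$, we see that the right side of (9) is at least
$$\frac1s\sum_{|J|=s+1}\ \sum_{\{i,j\}\subseteq J}
b_{J\setminus\{i,j\}}(b_i+b_j)\sqrt{b_ib_j}
\ge\frac2s\binom{s+1}2e_{s+1}.$$
This proves (9).

Suppose that $s\ge2$. If $S$ has one point in each $P_i$ with $i\in I$, then
$$h_A(S)h_B(S)\le\big(\alpha(I)\beta(I)\big)^{(s+1)/2}
\le\tfrac12\big(\alpha(I)^{s+1}+\beta(I)^{s+1}\big).$$
Put $\psi(\sigma)=C'\sigma(1-\sigma)/s+\lambda\sigma^{s+1}$. By the definition of $\lambda$, we have $\psi\le1$ on $[0,1]$. By (9), the left side of (8) is at most
$$s!\sum_{|I|=s}b_I\,\frac{\psi(\alpha(I))+\psi(\beta(I))}2\le s!\,e_s.$$

Now suppose that $s=1$. The middle sum in (8) is $\sum_x\theta_A(x)^2\theta_B(x)^2\le\sum_i b_i^2$. So it suffices to prove
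$$2C'e_2+\lambda\sum_i b_i^2\le e_1.\tag{10}$$
Put $a_i=\sqrt{b_i}$. By Cauchy–Schwarz, $\sum a_i\le1$. Hence, summing over ordered pairs $i\ne j$,
$$e_1\ge\Big(\sum_i a_i^2\Big)\Big(\sum_i a_i\Big)^2
\ge\sum_i a_i^4+\sum_{i\ne j}\big(a_i^2a_j^2+2a_i^3a_j\big)
\ge\sum_i b_i^2+6e_2.$$
This gives (10) for $C'\le3$. Also, (9) gives $e_1\ge8e_2$. For $3<C'<4$, combine these two inequalities with weights $4-C'$ and $C'-3$, respectively. ∎

### Proof of Theorem 2

We first bound the size $M$ of a family $\mathcal F$ as above. For $A\in\mathcal F'$, put
$$u_A=\frac{s\|\theta_A\|_2^2}{\rho},\qquad w_A=u_A^{-(s+1)/2}.$$
We have $s\rho/|V_A|\le u_A\le s$, so $w_A=\Theta(1)$ uniformly in $A$. With sums over $A\in\mathcal F'$, define
$$m(S)=\sum_Aw_A\theta_A^S,\qquad
F_j=\sum_{S\in\mathcal I_j}m(S)^2,\qquad
H=\sum_{S\in\mathcal I_s}\Big(\sum_Aw_A\theta_A^Sh_A(S)\Big)^2.$$

Expand $C'F_{s+1}+\lambda H-F_s$ as a sum over ordered pairs $(A,B)$.

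- A good pair contributes at most $0$, by Lemma 9.
- Each of the other $o(M^2)$ pairs with $A\ne B$ contributes $O(1)$, because $|V_A\cap V_B|=O(1)$.
- A pair $(A,A)$ contributes at most $C'w_A^2\|\theta_A\|_2^{2s+2}+O(r^s)=C'(\rho/s)^{s+1}+O(r^s)$.

Therefore
$$C'F_{s+1}+\lambda H-F_s\le(1+o(1))C'M(\rho/s)^{s+1}+o(M^2).\tag{11}$$

We now bound the left side from below. Given $S\in\mathcal I_s$, all but $O(\log^2r)$ points $y$ extend it to a tuple $(S,y)\in\mathcal I_{s+1}$. Each $\theta_A$ has mass $\rho$ and entries at most $1$, so
$$\sum_{y:(S,y)\in\mathcal I_{s+1}}m(S,y)\ge(1-o(1))\rho\,m(S).$$
Cauchy–Schwarz and (7) give, for large $r$,
$$F_{s+1}\ge(1-o(1))\frac{\rho^2}{n}F_s\ge\frac{F_s}{C'}.\tag{12}$$

Next, sample the entries of $S=(x_1,\dots,x_s)$ independently from the distribution $\theta_A/\rho$. Then $\mathbb E\sum_i\theta_A(x_i)=u_A$, so Jensen's inequality gives $\mathbb E[w_Ah_A(S)]\ge1$. The variable $w_Ah_A(S)$ is bounded, and $S\in\mathcal I_s$ with probability $1-o(1)$. Thus
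$$\sum_{S\in\mathcal I_s}w_A\theta_A^Sh_A(S)\ge(1-o(1))\rho^s.$$
Summing over $A$ and applying Cauchy–Schwarz, we obtain
$$H\ge(1-o(1))M^2(\rho^2/n)^s.\tag{13}$$

Substitute (12) and (13) into (11). Since $\rho^2/n\ge1/C'$, the term $o(M^2)$ can be absorbed into the left side. We get
$$M\le(1+o(1))\frac{C'}\lambda\Big(\frac n{\rho^2}\Big)^s\Big(\frac\rho s\Big)^{s+1}
\le(1+o(1))\mu n,\qquad\text{where }\ 
\mu:=\frac{(C')^sr^{s-1}}{\lambda s^{s+1}}.\tag{14}$$
Note that $\mu\ge1$ for large $r$; when $s=1$, this holds because $\mu=C'/\lambda$.

Finally, take any $r$-cover-free family on $n=\lfloor Cr^2\rfloor$ points. While there is a private point, delete that point and the member containing it. Suppose this happens $k$ times. Either fewer than $r^{3/2}$ members remain, or (14) applies on the remaining $n-k$ points. The original family therefore has size at most
$$k+r^{3/2}+(1+o(1))\mu(n-k)\le(1+o(1))\mu n
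\le\frac{1+o(1)}{\lambda_s(C')}\Big(\frac{C'r}s\Big)^{s+1}.$$
Let $C'$ decrease to $C$ and use the continuity of $\lambda_s$. ∎

### Proof of Corollary 3 and Theorem 1

By definition, $\lambda_1(C)=1$ for $C\le3$. For $s\ge2$, we have $\lambda_s(C)=1$ exactly when
$$C/s\le\sigma^{-1}+1+\sigma+\dots+\sigma^{s-1}\qquad\text{for all }0<\sigma<1.$$
For $s=2$, the right side is at least $3$. For $s=3$, the inequality $\sigma^2\ge\frac43\sigma-\frac49$ shows that it is at least $\frac59+2\sqrt{7/3}>3.6$. Thus $\lambda_2(C)=1$ for $C\le6$, and $\lambda_3(C)=1$ for $C\le10.8$.

Corollary 3 now follows from Theorem 2 and (2), using the family of singletons when $C=1$.

The upper bounds in Theorem 1 follow from (1), with $s=1,2,2,3$ respectively. Take $q$ to be the least prime exceeding $\max\{sr,N^{1/(s+1)}\}$.

If $N/r^{s+1}\to\infty$, Theorem 2 gives $f(\lfloor Cr^2\rfloor,r)<N$ for every fixed $1\le C<4s$ and all large $r$. This proves the last assertion of Theorem 1. With $s=1$, it also proves the lower bound in the second range.

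In the other three ranges, take $s=1,2,3$ respectively. Pass to a subsequence along which $sN^{1/(s+1)}/r$ converges to some $C_0$. Then $C_0$ is at most $3$, $6$ or $10.8$, respectively. For every $1\le C<C_0$, Theorem 2 gives $f(\lfloor Cr^2\rfloor,r)<N$ for large $r$. Hence $t(r,N)\ge(C_0-o(1))r^2$ if $C_0>1$. If $C_0=1$, use the bound $t(r,N)\ge\min\{N,r^2+r+2\}$ from [6]. ∎

## 6. The rate: proof of Theorem 4

When $n$ is much larger than $r^2$, intersections are no longer bounded, and Proposition 7 does not apply. We use instead the prices of the greedy set-cover algorithm, as in Chvátal [1].

Let $r$ be large, and put $k=\lceil r/\log r\rceil$ and $\rho=r-k$. Let $\mathcal F$ be $r$-cover-free on $[n]$, where $n$ is large in terms of $r$. Put $s=\lfloor n/\rho^2\rfloor+1$, so that $s\rho^2-n\ge1$.

At most $n$ members have a private point. Partition every other member $A$ greedily into layers $L_1,L_2,\dots$, where $L_i$ is a largest intersection of $A\setminus\bigcup_{j<i}L_j$ with another member. There are more than $r$ layers. Define $\theta_A(x)=1/|L_i|$ for $x\in L_i$ with $i\le\rho$, and $\theta_A(x)=0$ elsewhere. Put $U_A=\bigcup_{i>\rho}L_i$.

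Then $\|\theta_A\|_1=\rho$ and $\|\theta_A\|_2^2\le\rho$. No $k$ other members cover $U_A$; in particular, $|U_A|>k$.

**Members with $|U_A|\ge ks$.** Suppose that $B\ne A$ contains $s$ points of $U_A$. List the points of $A\cap B$ in decreasing order of layer index. If the $j$-th point lies in $L_i$, the greedy choice gives $j\le|L_i|$, so its weight is at most $1/j$. The first $s$ points have weight zero. Hence
$$\|\theta_A\|_B^2\le\sum_{j>s}j^{-2}\le1/s.$$

Fix an $s$-set $S$, and suppose that $D$ members satisfy $S\subseteq U_A$. Any two of them have
$$\langle\theta_A,\theta_B\rangle\le\|\theta_A\|_B\,\|\theta_B\|_A\le1/s.$$
Summing their vectors gives
$$\frac{D^2\rho^2}n\le\Big\|\sum_A\theta_A\Big\|_2^2\le D\rho+\frac{D^2}s,$$
so $D\le\rho ns$. Double counting the sets $S$ shows that the number of members with $|U_A|\ge ks$ is at most
$$\rho ns\binom ns\Big/\binom{ks}s\le\rho ns\Big(\frac{en}{sk}\Big)^s.$$

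**Members with $|U_A|<ks$.** Here we use the classical count of private subsets [3]. Put $j=\lceil|U_A|/k\rceil$, so $2\le j\le s$ and $|U_A|/j\ge k/2$. Cover $U_A$ by $k$ subsets of size $j$, and apply a uniformly random permutation of $U_A$. At least one of the resulting sets is private. Thus $A$ has at least
$$\frac1k\binom{|U_A|}j\ge\frac1k\Big(\frac k2\Big)^j$$
private $j$-subsets. The number of members with this value of $j$ is therefore at most
$$k\Big(\frac{2en}{jk}\Big)^j\le k\Big(\frac{2en}{sk}\Big)^s,$$
where the inequality uses $j\le s\le2n/k$.

Combining the two cases and using $n/s\le\rho^2$, we obtain
$$|\mathcal F|\le n+(\rho ns+ks)\Big(\frac{2e\rho^2}k\Big)^s.$$
Letting $n\to\infty$ gives
$$R(r)\le\frac{\log_2(2e\rho^2/k)}{\rho^2}=(1+o(1))\frac{\log_2r}{r^2}.\qquad∎$$

## 7. What remains open

Theorem 2 and (2) place the third threshold, where $f(n,r)$ ceases to be $O(r^3)$, between $8r^2$ and $9r^2$. We do not determine it. Nor do we determine the leading constant of $f(\lfloor Cr^2\rfloor,r)$ in the three rows of Corollary 3 that give only its order. Theorem 4 leaves open the factor of order $\log r$ between the upper bound on $R(r)$ and the probabilistic lower bound $\Omega(r^{-2})$.
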